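\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

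\begin{document}

\title{Local rings with prescribed curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13D07, 13D40, 03D78}
\keywords{Curvature, complexity, Betti numbers, Poincar\'e series, computable real numbers}

\begin{abstract}
The curvature of a module over a local ring is the exponential growth
rate of its Betti numbers. It is an algebraic integer whenever the
Poincar\'e series is rational. We prove that every real number greater
than $3$ that is computable in sublinear space is the curvature of the
residue field of some local ring. This applies to $\pi$ and to every
algebraic number greater than $3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\fm,k)$ be a commutative noetherian local ring and let $M,N$ be
finitely generated $R$-modules. Over a complete intersection, the
numbers of generators of the modules $\Ext^n_R(M,N)$ grow polynomially,
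and their growth is described by an integer, the complexity of the
pair; see Avramov and Buchweitz \cite{ab}. Dao and Veliche \cite{dv}
study this invariant over other rings, where it is often infinite. One
then measures growth on the exponential scale, by the \emph{curvature}
$\curv_R(M,N)$; the definitions are in Section \ref{prelim}. The basic
case is $\curv_R(k)=\curv_R(k,k)$, which bounds the curvature of every
module. It exceeds $1$ exactly when $R$ is not a complete intersection;
see \cite[(4.2.4), (8.2.2)]{av}.

If the Poincar\'e series of $k$ is rational, as it is for Golod rings,
then $\curv_R(k)$ is an algebraic integer. Anick \cite{an1} showed that
this series need not be rational. This leads to the following

\begin{question}\label{q}
Which real numbers are curvatures of residue fields of local rings?
\end{question}

We show that above $3$ there is no algebraic restriction. For every
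real number $\gamma>3$ whose first $n$ digits can be computed with
$o(n)$ cells of memory, there is a local ring $R$, essentially of finite
type over $\BQ$, such that
\[
\beta^R_n(k)\sim C\gamma^n\quad\text{for some constant}\ C>0;
\]
see Theorem \ref{main}. For example, the ratios
$\beta^R_{n+1}(k)/\beta^R_n(k)$ can converge to $\pi$, to $7/2$, or to
any other algebraic number greater than $3$; see Corollary \ref{pi}.
Some hypothesis on $\gamma$ is needed, because there are only countably
many such rings. We do not obtain a complete answer to Question
\ref{q}; what is missing is described in Remark \ref{limits}.

The construction also gives information on artinian rings. There is one
with $\fm^4=0$ over which all pairs $(M,N)$, with $M$ not free and $N$
not injective, have the same transcendental curvature; see Theorem
\ref{artin}. As a consequence, the invariant of Jorgensen and Leuschke
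\cite{jl} that measures the distance to being Gorenstein can be
transcendental; see Corollary \ref{ratio}.

The closest earlier work concerns Poincar\'e series rather than their
radii of convergence. Anick and Gulliksen \cite{ag} relate Poincar\'e
series of local rings to Hilbert series of finitely presented algebras,
and Anick \cite{an2} encodes Diophantine equations in such series. Roos
\cite{ro} uses the ring of length nine from Section \ref{sec-artin} as a
source of badly behaved modules. Recently, Kimura \cite{ki} proved that
ratios of consecutive Betti numbers are eventually bounded, and he
records a family of curvatures that accumulates at $4$. None of these
results prescribes a curvature. The difficulty is that encoding a
computation takes many generators and relations, and these make the
curvature large. We use the method of Bruns \cite{br} to move all this
data to a high homological degree, where its weight is small. The
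computation is then made to correct, with infinite precision, the error
that its own presence causes. The use of Turing machines to realize
growth rates is inspired by the work of Hochman and Meyerovitch
\cite{hm} on entropies of subshifts.

Section \ref{prelim} contains definitions and change of rings formulas.
In Section \ref{sec-artin} we attach to an automaton a module over a
fixed artinian ring, and compute its Poincar\'e series. In Section
\ref{sec-ideals} we transplant the high syzygies of this module into the
resolution of an ideal with small initial Betti numbers. Theorem
\ref{main} is proved in Section \ref{sec-main}.

\section{Preliminaries}\label{prelim}

Here we fix notation, prove two formulas for Poincar\'e series, and
recall what we need on computation with little memory. All modules are
finitely generated.

\begin{definition}
Let $(R,\fm,k)$ be a local ring. We write $\nu_R(M)$ for the minimal
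number of generators of an $R$-module $M$, and $\Omega^n_RM$ for its
$n$-th syzygy in a minimal free resolution. The Betti numbers of $M$ are
$\beta^R_n(M)=\nu_R(\Omega^n_RM)$, and its Poincar\'e series is
$P^R_M(t)=\sum_{n\ge0}\beta^R_n(M)t^n$. Following \cite[\S4.2]{av} and
\cite{dgs}, set
\[
\curv_R(M,N)=\limsup_{n\to\infty}\nu_R(\Ext^n_R(M,N))^{1/n}
\quad\text{and}\quad \curv_R(M)=\curv_R(M,k).
\]
\end{definition}

Thus $\curv_R(M)$ is the reciprocal of the radius of convergence of
$P^R_M(t)$. When $R$ is artinian, $\nu_R$ may be replaced by the length
$\ell_R$, since $\nu_R\le\ell_R\le\ell_R(R)\,\nu_R$.

\begin{chunk}\label{retract}
\cite[Theorem 1]{he} Let $Q\to R\to Q$ be local homomorphisms whose
composition is the identity. If $M$ is a $Q$-module, viewed as an
$R$-module through $R\to Q$, then $P^R_M(t)=P^Q_M(t)\,P^R_Q(t)$.
\end{chunk}

By a \emph{polynomial extension} of a local ring $(Q,\fn)$ we mean a
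ring $Q'=Q[z_1,\dots,z_s]_{(\fn,z_1,\dots,z_s)}$. If a $Q$-module $M$ is
viewed as a $Q'$-module annihilated by the $z_i$, then
$P^{Q'}_M(t)=(1+t)^sP^Q_M(t)$ by \ref{retract}. On the other hand,
$P^{Q'}_{M\otimes_QQ'}(t)=P^Q_M(t)$ by flatness.

The next formulas are classical; we include the short proofs.

\begin{lemma}\label{formulas}
Let $(Q,\fn,k)$ be a local ring.
\begin{enumerate}[\rm\quad(1)]
\item If $X$ is a $Q$-module and $R=Q\ltimes X$, then
\[
P^R_k(t)=\frac{P^Q_k(t)}{1-tP^Q_X(t)}.
\]
\item If $J\subseteq\fn$ is an ideal and $R=Q[y]_{(\fn,y)}/(yJ)$, then
\[
P^R_k(t)=\frac{(1+t)P^Q_k(t)}{1-t^2P^Q_J(t)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $Q$ is a retract of $R$, so $P^R_k=P^Q_kP^R_Q$ by
\ref{retract}.

(1): The kernel of $R\to Q$ is $X$, so
$P^R_Q=1+tP^R_X=1+tP^Q_XP^R_Q$.

(2): The ring $R$ is a localization of
$Q\oplus\bigoplus_{i\ge1}(Q/J)y^i$. The kernel of $R\to Q$ is $yR$, and
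the annihilator of $y$ is $J$, on which $R$ acts through $Q$. Hence
$\Omega^2_RQ\cong J$, and $P^R_Q=1+t+t^2P^Q_JP^R_Q$.
\end{proof}

\begin{definition}
A real number $\gamma$ is \emph{computable in sublinear space} if some
deterministic Turing machine, given $n$ in binary, prints on a
write-only tape an integer $x$ with $|\gamma-x/2^n|\le2^{-n}$, and uses
$o(n)$ cells of its work tape.
\end{definition}

\begin{chunk}\label{logspace}
\cite{cdl,hab} The sum and the product of a list of integers, and the
integer part of a quotient of two integers, can be computed with
$O(\log N)$ cells of work tape. Here $N$ is the length of the binary
input, which is given on a read-only tape.
\end{chunk}

\begin{chunk}\label{chain}
Machines can be chained without storing intermediate results. When one
machine needs a symbol from the output of another, it runs the other
again and discards all symbols but that one. The space used is the sum
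of the spaces of the runs that are active at the same time, plus one
position counter for each of them.
\end{chunk}

\begin{chunk}\label{examples}
The number $\pi$ and all real algebraic numbers are computable in
sublinear space. For $\pi$, add $O(n)$ terms of the series in Machin's
formula; by \ref{logspace} and \ref{chain} this takes space $O(\log n)$.
For an algebraic number, apply $O(\log n)$ steps of Newton's method to
its minimal polynomial, from a fixed good starting point, and round each
step to $O(n)$ digits. This takes space $O(\log^2n)$.
\end{chunk}

\begin{chunk}\label{mahler}
\cite{ma} Set $F(z)=\sum_{l\ge0}z^{2^l}$. If $\alpha$ is algebraic and
$0<|\alpha|<1$, then $F(\alpha)$ is transcendental.
\end{chunk}

\section{Curvature of modules over artinian rings}\label{sec-artin}

From now on $k$ is a field that is not algebraic over a finite field.
We fix a non-zero $\lambda\in k$ that is not a root of unity, and set
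\[
S=k[x_1,x_2]/(x_1,x_2)^2\otimes_kk[x_3,x_4]/(x_3,x_4)^2 .
\]
The technical result of this section is Proposition \ref{module}, which
makes the language of an automaton appear in the Poincar\'e series of an
$S$-module.

\begin{chunk}\label{U}
The Yoneda algebra $U=\Ext_S(k,k)$ is the graded tensor product of two
copies of the free associative algebra on two generators of degree one.
Its Hilbert series is
\[
P^S_k(t)=\frac1{(1-2t)^2}=\sum_{n\ge0}u_nt^n,
\quad\text{where}\quad u_n=(n+1)2^n .
\]
Let $\Sigma$ be the set of the $16$ monomials of degree $4$ in this free
algebra. We regard it as an alphabet. For words
$u=\sigma_1\cdots\sigma_p$ and $v=\tau_1\cdots\tau_r$ in $\Sigma$, set
\[
\langle u,v\rangle=\sigma_1\cdots\sigma_p\otimes\tau_r\cdots\tau_1\in U .
\]
All letters have even degree, so
$\langle u,v\rangle\langle u',v'\rangle=\langle uu',v'v\rangle$. Hence
these elements form a basis of a subalgebra $U'$. The right $U'$-module
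$U$ is free, with basis the tensors of two monomials of degrees less
than $4$.
\end{chunk}

\begin{definition}
An \emph{automaton} has a finite set of states, including two distinct
states $q_0$ and $q_\infty$. Each state other than $q_\infty$ faces
either left or right, and $q_0$ faces right.

A \emph{configuration} is a triple $(u,q,v)$, where $q$ is a state and
$u,v$ are words in $\Sigma$. We think of a tape $uv$ with a head between
$u$ and $v$. The configuration is \emph{terminal} if $q=q_\infty$, or if
the word on the side faced by $q$ is empty. Otherwise the head faces a
letter $\sigma$, and the next step is determined by the pair
$(q,\sigma)$. Either the automaton \emph{accepts} and stops, or it
deletes $\sigma$, inserts one letter immediately to the left or to the
right of the head, and enters a new state.
\end{definition}

Name four of the letters $0$, $1$, $\lm$ and $\rmk$. A word in $0$ and
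$1$ is called \emph{binary}, and its length is written $|w|$. The
configurations $(u\lm,q_0,v)$ are called \emph{initial}.

\begin{definition}\label{acceptor}
An automaton is an \emph{acceptor} for a set $\CL$ of binary words if
the run from each initial configuration $(u\lm,q_0,v)$ is as follows.
\begin{enumerate}[\rm\quad(1)]
\item If $v$ is binary, the run ends at $(u\lm v,q_0,\emptyset)$.
\item Suppose $v=w\sigma v'$, with $w$ binary and $\sigma\notin\{0,1\}$.
If $\sigma=\rmk$ and $w\in\CL$, the run accepts. Otherwise it ends at
$(u\lm w\sigma,q_\infty,v')$.
\end{enumerate}
\end{definition}

\begin{chunk}\label{simulate}
A one-tape Turing machine with alphabet $\Sigma$ becomes an automaton
once the direction of the last move is recorded in the state. To write
$\tau$ and move right, insert $\tau$ to the left of the head and face
right; moving left is symmetric.

Identify the $14$ letters other than $\lm$ and $\rmk$ with pairs
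consisting of a binary digit and one of seven work symbols, so that $0$
and $1$ carry the blank work symbol. The tape then has an input track
and a work track. Suppose that membership of $w$ in $\CL$ can be decided
using only the $|w|$ cells of the work track. Then $\CL$ has an
acceptor. In state $q_0$ it passes over binary letters. If it meets a
non-binary letter other than $\rmk$, it passes over it and enters
$q_\infty$. If it meets $\rmk$, it carries out the decision between the
two markers. When $w\notin\CL$, it erases the work track, passes over
$\rmk$, and enters $q_\infty$.
\end{chunk}

\begin{proposition}\label{module}
Let $\CL$ be a set of binary words that has an acceptor with $a$ states,
and set $c_\CL(t)=\sum_{w\in\CL}t^{4|w|+4}$. There exists an $S$-module
$X$ with
\[
P^S_X(t)=\frac{32a}{1-2t}+\frac{15t+(1+t)\,c_\CL(t)}{(1-2t)^2}.
\]
\end{proposition}

\begin{proof}
Let $V$ be the free left $U'$-module with a basis $\{e_q\}$ indexed by
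the states. Identify the configuration $(u,q,v)$ with
$\langle u,v\rangle e_q$, so that the configurations form a $k$-basis of
$V$. For a non-terminal configuration $c$, let $c^+$ be its successor,
and set $c^+=0$ if the automaton accepts at $c$.

There are $16(a-1)$ non-terminal configurations $c$ whose tape has
exactly one letter. Set $b=16a-15$, and let $\xi$ be the $b\times a$
matrix over $U'$ whose rows are the corresponding elements
$c-\lambda c^+$, together with $(\lm,q_0,\emptyset)$. All entries of
$\xi$ have degree $4$. Write the resulting map as
\[
\xi=(\xi',\xi'')\colon (U')^{16(a-1)}\oplus U'\to V .
\]

First, we compute the kernel of $\xi$. The monomial basis of the source
of $\xi'$ is in bijection with the set of all non-terminal
configurations, and $\xi'$ sends the element indexed by $c$ to
$c-\lambda c^+$. Fix a tape length. On the span of the non-terminal
configurations of that length, let $T$ be the operator that sends $c$ to
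$c^+$ if $c^+$ is a non-terminal configuration, and to $0$ otherwise.
The powers of $T$ take finitely many values, so each eigenvalue of $T$
is zero or a root of unity. Hence $1-\lambda T$ is invertible. It
follows that $\xi'$ is injective, and that the terminal configurations
form a basis of its cokernel $C$.

The kernel of $\xi$ is therefore isomorphic to the kernel of the map
$U'\to C$ induced by $\xi''$. This map sends $\langle u,v\rangle$ to the
class of the initial configuration $(u\lm,q_0,v)$. The class is zero if
the run accepts. Otherwise it is a power of $\lambda$ times the terminal
configuration at which the run ends. This terminal configuration
determines $u$ and $v$. Indeed, in Definition \ref{acceptor}(1) the word
$v$ is the longest binary suffix of $u\lm v$, and in (2) one recovers
$w$ in the same way after deleting the last letter $\sigma$. So the
kernel has as a basis the elements $\langle u,w\rmk v'\rangle$, with
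$w\in\CL$ and $u,v'$ arbitrary. Its Hilbert series is that of $U'$
multiplied by $c_\CL(t)$.

As $U$ is free over $U'$, the dimensions $\kappa_n$ of the kernels of
the maps $\xi\colon U^b_n\to U^a_{n+4}$ satisfy
\begin{equation*}\tag{$*$}
\sum_{n\ge0}\kappa_nt^n=\frac{c_\CL(t)}{(1-2t)^2}.
\end{equation*}

Second, view $\xi$ as an element of
$\Ext^4_S(k^a,k^b)\cong\Ext^1_S((\Omega^3_Sk)^a,k^b)$, and let
\[
0\to k^b\to X\to(\Omega^3_Sk)^a\to0
\]
represent it. We have $\Ext^n_S(\Omega^3_Sk,k)\cong U_{n+3}$ for all
$n\ge0$. In the long exact sequence for $\Hom_S(-,k)$, the connecting
maps are, up to sign, the maps $\xi\colon U^b_n\to U^a_{n+4}$. With
$u_{-1}=\kappa_{-1}=0$ we get
\[
\beta^S_n(X)=a\,u_{n+3}-(b\,u_{n-1}-\kappa_{n-1})+\kappa_n .
\]
Finally, $\sum_{n\ge0}u_{n+3}t^n=(32-48t)/(1-2t)^2$, and therefore
\[
\sum_{n\ge0}(a\,u_{n+3}-b\,u_{n-1})t^n
=\frac{32a-(64a-15)t}{(1-2t)^2}
=\frac{32a}{1-2t}+\frac{15t}{(1-2t)^2}.
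\]
Together with $(*)$, this gives the formula.
\end{proof}

Before turning to prescribed values, we record a first application.

\begin{theorem}\label{artin}
There exist an artinian local $k$-algebra $(R,\fm)$ with $\fm^4=0$ and a
transcendental number $\gamma$ such that $\curv_R(M,N)=\gamma$ whenever
$M$ is not free and $N$ is not injective.
\end{theorem}

\begin{proof}
Let $\CL$ consist of the words $0\cdots0$ whose length is a power of
$2$. Membership is decided on the work track by repeated halving, so
$\CL$ has an acceptor by \ref{simulate}. Here $c_\CL(t)=t^4F(t^4)$, with
$F$ as in \ref{mahler}.

Take $X$ from Proposition \ref{module} and set $R=S\ltimes(X\oplus k)$.
The cube of the maximal ideal of $S$ is zero, so its square annihilates
$\Omega^3_Sk$. Its cube then annihilates $X$, and $\fm^4=0$.

The series $tP^S_{X\oplus k}(t)$ has non-negative coefficients,
converges on $[0,1/2)$, and tends to infinity at $1/2$. It takes the
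value $1$ at a unique $\rho\in(0,1/2)$, and Lemma \ref{formulas}(1)
gives $\curv_R(k)=1/\rho$. The equation for $\rho$ reads
\[
(1-2\rho)^2=32a\rho(1-2\rho)+\rho(1+15\rho)+\rho^5(1+\rho)F(\rho^4).
\]
Thus $F(\rho^4)\in\BQ(\rho)$, and $\gamma=1/\rho$ is transcendental by
\ref{mahler}.

The summand $k$ of $X\oplus k$ contains a socle element $x\notin\fm^2$.
Let $M$ be a non-free module with minimal free resolution $G$, and let
$e$ be a basis element of $G_1$. The element $xe$ lies in the socle of
$\Omega^2_RM$, but not in $\fm\,\Omega^2_RM\subseteq\fm^2G_1$. So $k$ is
a direct summand of $\Omega^2_RM$. The same holds for the Matlis dual
$N^\vee$ of a non-injective module $N$. Since
$\Ext^n_R(M,N)^\vee\cong\Tor^R_n(M,N^\vee)$, for $n>4$ we obtain
\[
\beta^R_{n-4}(k)\le\ell_R(\Ext^n_R(M,N))\le\ell_R(M)\ell_R(N)\beta^R_n(k).
\]
The conclusion follows by taking $n$-th roots.
\end{proof}

For an artinian ring $R$, Jorgensen and Leuschke \cite{jl} consider the
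ratio $\mathfrak g(R)=\curv_R(E)/\curv_R(k)$, where $E$ is the injective
envelope of $k$; see also \cite[\S5]{dv}.

\begin{corollary}\label{ratio}
There exists an artinian local ring $R'$ for which $\mathfrak g(R')$ is
transcendental.
\end{corollary}

\begin{proof}
Take $R$ and $\gamma$ from Theorem \ref{artin}. The socle of $R$ has
dimension at least two, so $E$ is not free and $\curv_R(E)=\gamma$. Let
$B$ be a graded Gorenstein $k$-algebra with Hilbert series $1+et+t^2$,
where $e\ge\gamma+1$. Then $P^B_k(t)=1/(1-et+t^2)$, so
$\alpha=\curv_B(k)$ is algebraic and exceeds $\gamma$. Over
$R'=R\otimes_kB$ the residue field has curvature $\alpha$. Its injective
envelope is $E\otimes_kB$, which has curvature $\gamma$. Thus
$\mathfrak g(R')=\gamma/\alpha$.
\end{proof}

\section{Ideals with prescribed ranks of syzygies}\label{sec-ideals}

The curvature in Theorem \ref{artin} exceeds the number of states of the
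automaton. In this section we remove that defect. The next lemma is a
generic form of the construction of Bruns \cite{br}. We give the proof,
because we need it for modules of infinite projective dimension and we
need the maps to be minimal.

\begin{definition}
Let $Q$ be a Cohen-Macaulay local ring. A $Q$-module $N$ satisfies
$(B_i)$ \emph{with rank} $r$ if $N_\fp\cong Q_\fp^r$ for all primes with
$\hgt\fp\le i$, and $\depth N_\fp\ge i$ for all primes with
$\hgt\fp>i$.
\end{definition}

\begin{lemma}\label{bruns}
Let $Q$ be a Cohen-Macaulay local ring and let $i\ge0$. If $N$ satisfies
$(B_{i+1})$ with rank $r\ge1$, then over some polynomial extension
$(Q',\fn')$ of $Q$ there is an exact sequence
\[
0\to N\otimes_QQ'\xrightarrow{\ \psi\ }(Q')^{r+i}\to N'\to0
\]
such that the image of $\psi$ lies in $\fn'(Q')^{r+i}$, and $N'$
satisfies $(B_i)$ with rank $i$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_s$ generate $\Hom_Q(N,Q)$. Adjoin indeterminates
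$T_{\alpha\beta}$ for $1\le\alpha\le r+i$ and $1\le\beta\le s$, and let
$\psi$ have components $\sum_\beta T_{\alpha\beta}g_\beta$. Its image
lies in $\fn'(Q')^{r+i}$.

Let $\fq$ be a prime of $Q'$ and let $\fp$ be its contraction to $Q$. By
flatness, $\hgt\fq\ge\hgt\fp$ and
$\depth(N\otimes_QQ')_\fq\ge\depth N_\fp$. It follows that
$N\otimes_QQ'$ satisfies $(B_{i+1})$ with rank $r$. In particular, its
associated primes have height zero.

Assume $\hgt\fq\le i$. Then $N_\fp$ is free, and we may assume that
$g_1,\dots,g_r$ form a basis of its dual. In the corresponding basis of
$N_\fp$, the $(\alpha,\beta)$ entry of $\psi$ is $T_{\alpha\beta}$ plus
a linear form in the $T_{\alpha\beta'}$ with $\beta'>r$. So $\psi$ is a
generic $(r+i)\times r$ matrix over the ring
$Q_\fp[T_{\alpha\beta'}\mid\beta'>r]$. The maximal minors of such a
matrix generate an ideal of grade $i+1$; see \cite[(2.5)]{bv}. One of
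them is therefore a unit in $Q'_\fq$. Thus $\psi_\fq$ is split
injective, and $N'_\fq$ is free of rank $i$. As this applies to all
associated primes of $N\otimes_QQ'$, the map $\psi$ is injective.

Assume $\hgt\fq>i$. Then $(N\otimes_QQ')_\fq$ and $Q'_\fq$ have depth at
least $i+1$, so $\depth N'_\fq\ge i$ by the depth lemma.
\end{proof}

\begin{proposition}\label{ring}
Let $X$ be an $S$-module, let $j\ge2$ and $f\ge1$ be integers, and set
\[
\sum_{n\ge0}g_nt^n=t(1+t)^jP^S_X(t)
\quad\text{and}\quad
\Phi(t)=\sum_{i=1}^{j-1}i\,t^i+f\,t^j+\sum_{n\ge j}g_nt^n .
\]
There exist an integer $d\ge0$ and a local ring $R$, essentially of
finite type over $k$ and with residue field $k$, such that
\[
P^R_k(t)=\frac{(1+t)^d}{(1-2t)^2\,(1-\Phi(t))}.
\]
\end{proposition}

\begin{proof}
Let $Q_0$ be the polynomial extension of $S$ in $j+1$ variables. It is
Cohen-Macaulay of dimension $j+1$. View $X$ as a $Q_0$-module
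annihilated by the variables. Then $P^{Q_0}_X(t)=(1+t)^{j+1}P^S_X(t)$,
that is, $\beta^{Q_0}_n(X)=g_n+g_{n+1}$ for all $n\ge0$, with $g_0=0$.
As $X$ has finite length, $\Omega^n_{Q_0}X$ is free of rank $g_n$ at
every non-maximal prime. Moreover, $\depth\Omega^j_{Q_0}X\ge j$. Hence
\[
N_j=\Omega^j_{Q_0}X\oplus Q_0^f
\]
satisfies $(B_j)$ with rank $g_j+f$.

Write $\Phi(t)=\sum_{i\ge1}r_it^i$ and set $r_0=0$. Thus $r_i=i$ for
$i<j$, the rank of $N_j$ is $r_j$, and the $n$-th Betti number of $N_j$
is $r_{j+n}+r_{j+n+1}$. Apply Lemma \ref{bruns} successively for
$i=j-1,\dots,0$, and extend all modules to the last ring $Q$ that is
obtained. This gives exact sequences
\[
0\to N_{i+1}\to Q^{\,r_i+r_{i+1}}\to N_i\to0
\quad\text{for}\quad 0\le i<j,
\]
in which each surjection is a minimal free cover. For $i=0$ the middle
term is $Q$, so $J=N_1$ is a proper ideal, and
$\beta^Q_{i-1}(J)=r_i+r_{i+1}$ for all $i\ge1$. Since $r_1=1$, we get
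\[
1-t^2P^Q_J(t)=1-t\,\Phi(t)-(\Phi(t)-t)=(1+t)(1-\Phi(t)).
\]
If $d$ is the total number of variables adjoined to $S$, then
$P^Q_k(t)=(1+t)^d/(1-2t)^2$. Now take the ring $R$ from Lemma
\ref{formulas}(2).
\end{proof}

\section{Rings with prescribed curvature}\label{sec-main}

We can now state the main theorem. Its proof comes after one more
lemma.

\begin{theorem}\label{main}
Let $k$ be a field that is not algebraic over a finite field, and let
$\gamma>3$ be a real number that is computable in sublinear space. There
exists a local ring $R$, essentially of finite type over $k$ and with
residue field $k$, such that $\beta^R_n(k)/\gamma^n$ converges to a
positive limit. In particular, $\curv_R(k)=\gamma$.
\end{theorem}

In view of \ref{examples}, this has the following consequence.

\begin{corollary}\label{pi}
Let $\gamma$ be $\pi$ or a real algebraic number greater than $3$. There
is a local ring $R$, essentially of finite type over $\BQ$, with
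\[
\lim_{n\to\infty}\frac{\beta^R_{n+1}(k)}{\beta^R_n(k)}=\gamma .
\]
Thus the curvatures of residue fields are dense in $[3,\infty)$, and a
curvature can be rational without being an integer.
\end{corollary}

Fix $\gamma$ as in the theorem and set $\rho=1/\gamma$. For a positive
integer $h$, set $j=4h$ and define
\begin{gather*}
G_j(t)=t(1+t)^j\Big(\frac{32j^2}{1-2t}+\frac{15t}{(1-2t)^2}\Big)
=\sum_{n\ge0}b_nt^n,\\
\delta(t)=1-\sum_{i=1}^{j-1}i\,t^i-\sum_{n\ge j}b_nt^n,
\qquad
\eta(t)=\frac{t(1+t)^{j+1}}{(1-2t)^2}.
\end{gather*}
The series $G_j$ is the contribution of an acceptor with $j^2$ states,
before its language is taken into account. It depends on the acceptor
only through the number of states. For this reason the acceptor can be
programmed to compensate for its own contribution.

\begin{lemma}\label{digits}
For all $h\gg0$ there exist an integer $f\ge1$ and a set $\CL$ of binary
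words of length at least $h$ such that:
\begin{enumerate}[\rm\quad(1)]
\item $\delta(\rho)=f\rho^j+\eta(\rho)\,c_\CL(\rho)$.
\item $\CL$ has an acceptor with exactly $j^2$ states.
\end{enumerate}
\end{lemma}

\begin{proof}
All implied constants below depend only on $\gamma$ and on a fixed
machine that computes it. In particular, they do not depend on $h$.

First, we estimate $\delta(\rho)$ and $\eta(\rho)$. The coefficient of
$t^n$ in the last factor of $G_j(t)$ is at most $32j^2(n+1)2^n$. Hence
$b_n\le16j^2n\,2^n(3/2)^j$. Since $2\rho<2/3$, we get
\[
\sum_{n\ge j}b_n\rho^n\le16j^2(3j+6)(3\rho)^j ,
\]
and this tends to zero because $\gamma>3$. Also
$\sum_{i\ge1}i\rho^i<3/4$. So for $h\gg0$ we have
\[
1/5\le\delta(\rho)\le1
\quad\text{and}\quad
\rho\le\eta(\rho)\le3\,(4/3)^{j+1}.
\]

Second, we expand $\delta(\rho)$, using large digits in few positions.
Choose an integer $p$ with $2^p\ge\gamma^4$, assume $h\ge2p$, and set
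\[
m_0=h\quad\text{and}\quad m_{l+1}=m_l+\lfloor m_l/(2p)\rfloor .
\]
Then $m_{l+1}\ge(1+1/(4p))m_l$, so $l=O(\log m_l)$. Moreover,
$\gamma^{4(m_{l+1}-m_l)}\le2^{m_l/2}$.

Call an integer $e$ a \emph{rounding} of a real number $y$ if
$1/2\le y-e<5/2$. We define real numbers $y_l$ and roundings $d_l$ of
$y_l$ for $l\ge-1$; the choice of the roundings is specified in the next
step. With $f=d_{-1}$, set
\begin{gather*}
y_{-1}=\gamma^j\delta(\rho)-2\rho^4\eta(\rho),
\qquad
y_0=\frac{\gamma^4(\gamma^j\delta(\rho)-f)}{\eta(\rho)},\\
y_{l+1}=\gamma^{4(m_{l+1}-m_l)}(y_l-d_l)\quad\text{for}\quad l\ge0 .
\end{gather*}
The estimates from the first step give $1\le f\le\gamma^j$ for $h\gg0$.
Next, $y_0=2+\gamma^4(y_{-1}-f)/\eta(\rho)$, so
$2\le y_0\le2+3\gamma^5$. For $l\ge0$ we have
$2\le\gamma^4/2\le y_{l+1}\le3\cdot2^{m_l/2}$. Therefore, for $h\gg0$,
\begin{equation*}\tag{$*$}
0\le d_l\le2^{m_l}\quad\text{for all}\quad l\ge0 .
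\end{equation*}
By induction on $l\ge0$,
\begin{equation*}\tag{$**$}
\delta(\rho)-f\rho^j-\eta(\rho)\sum_{i=0}^{l-1}d_i\rho^{4m_i+4}
=\eta(\rho)\,\rho^{4m_l+4}\,y_l .
\end{equation*}
The right-hand side tends to zero as $l\to\infty$, since
$y_l\le2^{m_l}+3$.

Let $\CL$ be the set of binary words $w$ such that, for some $l\ge0$,
one has $|w|=m_l$ and the integer with binary expansion $w$ is less than
$d_l$. By $(*)$, this set has exactly $d_l$ words of length $m_l$. So
$(**)$ proves (1).

Third, we choose the roundings so that they can be computed in little
space. Set $m_{-1}=h$. We have $y_l=Y_l(\gamma)$ for the rational
functions
\begin{align*}
Y_{-1}(x)&=x^j\delta(1/x)-2x^{-4}\eta(1/x),\\
Y_l(x)&=x^{4m_l+4}\,\frac{\delta(1/x)-fx^{-j}}{\eta(1/x)}
-\sum_{i=0}^{l-1}d_i\,x^{4(m_l-m_i)}\quad\text{for}\quad l\ge0;
\end{align*}
the second formula is $(**)$. Here $\delta$ is given by the finite
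expression
\[
\delta(t)=1-G_j(t)+\sum_{n<j}(b_n-n)t^n .
\]
Since $j\le4m_l$, these expressions have $O(m_l)$ terms, exponents of
size $O(m_l)$, and integer coefficients of size $2^{O(m_l)}$. On the
interval $[3,\gamma+1]$ we have $1-2/x\ge1/3$ and $\eta(1/x)\ge1/x$. So
there is an integer $K$, depending only on $\gamma$, such that
$|Y_l'(x)|\le2^{Km_l-1}$ on this interval.

Let $x_l$ be the approximation of $\gamma$ to within $2^{-Km_l}$ that is
produced by the fixed machine. For $h\gg0$ it lies in $[3,\gamma+1]$,
and thus $|Y_l(x_l)-y_l|\le1/2$. We now make our choice:
\[
d_l=\lfloor Y_l(x_l)\rfloor-1 .
\]
This is a rounding of $y_l$.

The integer $d_l$ is obtained from $h$, $m_l$, $x_l$ and
$d_{-1},\dots,d_{l-1}$ by sums of lists, products of lists and integer
divisions, nested to a bounded depth. The lists and the integers in them
have length polynomial in $m_l$. By \ref{logspace} and \ref{chain}, this
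takes space $O(\log m_l)$ when the data are available as input. We do
not store the data, but recompute each of their digits when it is
needed. The recursion has depth $l+2=O(\log m_l)$, and at most one run
of the machine for $\gamma$ is active at any time. So any given digit of
$d_l$ is computed in space $O(\log^2m_l)+o(m_l)$.

Thus there is a single machine that, given $h\gg0$ and a binary word $w$
with $|w|\ge h$, decides in space $o(|w|)$ whether $w\in\CL$. It tests
whether $|w|$ is one of the $m_l$, and if so compares $w$ with $d_l$
digit by digit.

Finally, we build the acceptor as in \ref{simulate}. After meeting
$\rmk$, it returns to $\lm$ and uses $O(h)$ states to move to the $h$-th
letter of $w$ and mark it. If $|w|<h$, it rejects $w$. Otherwise it
reads off $h$ from the mark and simulates the machine above. The
simulation needs a set of states that does not depend on $h$, and it
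multiplies the space by a constant. Since $|w|\ge h\gg0$, it fits on the
work track. This acceptor has $O(h)$ states, which is less than $j^2$
for $h\gg0$. Adding states that are never entered from an initial
configuration, we obtain (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $h$, $f$ and $\CL$ as in Lemma \ref{digits}. Proposition
\ref{module}, with $a=j^2$, gives an $S$-module $X$ such that
\[
t(1+t)^jP^S_X(t)=G_j(t)+\eta(t)\,c_\CL(t).
\]
The words in $\CL$ have length at least $h$, so the last summand has
order greater than $j$. Apply Proposition \ref{ring} to $X$, $j$ and
$f$. We obtain a local ring $R$ with
\[
P^R_k(t)=\frac{(1+t)^d}{(1-2t)^2(1-\Phi(t))},
\quad\text{where}\quad
\Phi(t)=1-\delta(t)+ft^j+\eta(t)\,c_\CL(t).
\]
By Lemma \ref{digits}(1) we have $\Phi(\rho)=1$.

There are at most $2^m$ binary words of length $m$, so $\Phi(t)$
converges for $|t|<1/2$. Its coefficients are non-negative, and the
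coefficient of $t$ is $1$. Hence $\Phi'(\rho)>0$, and $\rho$ is the only
solution of $\Phi(t)=1$ with $|t|\le\rho$. It follows that, on some disc
of radius greater than $\rho$, the only singularity of $P^R_k(t)$ is a
simple pole at $\rho$. Taking its residue, we get
\[
\lim_{n\to\infty}\frac{\beta^R_n(k)}{\gamma^n}
=\frac{(1+\rho)^d}{\rho\,\Phi'(\rho)\,(1-2\rho)^2}>0 .\qedhere
\]
\end{proof}

\begin{remark}\label{limits}
Theorem \ref{main} falls short of a full answer to Question \ref{q} in
three ways. The bound $3$ comes from the estimate for $b_n$ in the proof
of Lemma \ref{digits}, and we do not know which numbers between $1$ and
$3$ occur. We do not know whether every curvature is computable in
sublinear space, so the theorem is not a characterization. Finally, our
rings have large Krull dimension. Over artinian rings we obtain
transcendental curvatures, by Theorem \ref{artin}, but not prescribed
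ones.
\end{remark}

\end{document}
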